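\documentclass[12pt,fleqn]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\con}{\mathfrak c}
\newcommand{\alg}{\mathfrak A}
\newcommand{\MM}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\UU}{\mathcal U}
\newcommand{\FF}{\mathcal F}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\uhr}{{\upharpoonright}}

\begin{document}

\title[Normal Moore spaces and non-reflection]{On normal Moore spaces and\\ properties that do not reflect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
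We prove that if $2^{\omega}\le\omega_2$ then there is a normal Moore space which is not metrizable.
Hence the normal Moore space conjecture is inconsistent with $2^\omega=\omega_2$, which answers a question recorded by Tall in 1990.
Given any $\kappa$ below the first inaccessible cardinal, the space can be chosen so that all its subspaces of size $\le\kappa$ are metrizable.
The proof uses a theorem on sunflowers in place of a non-reflecting stationary set.

We also show in ZFC that neither uniform Eberlein compactness nor countable functional tightness reflects in continuous images of weight $\le\omega_1$.
\end{abstract}

\maketitle

\section{Introduction}

A topological property reflects if its failure in a space can always be detected in a small subspace or, in another version, in a small continuous image.
The usual way to refute reflection is to build a space on a stationary set that does not reflect.
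Hajnal and Juh\'asz \cite{HJ76} did this for metrizability of first countable spaces.
Magidor and Plebanek \cite{MP17} used a ladder system on such a set to obtain a compact space which is not Corson compact, although its continuous images of weight $\le\omega_1$ are uniform Eberlein.

Stationary sets reflect once a large cardinal is suitably collapsed, and such examples may then disappear.
Farah and Magidor \cite{FM21} proved that this happens for Corson compacta.
One would therefore like to know how much can be constructed without a non-reflecting stationary set.
The best known test case is the following problem of Jones \cite{Jo37}.

\begin{problem}\label{p1}
Is every normal Moore space metrizable?
\end{problem}

The positive answer is called the normal Moore space conjecture.
It fails under Martin's axiom with $\con>\omega_1$, see Tall \cite{Ta77}.
Fleissner \cite{Fl82} refuted it under CH, and also under a hypothesis that combines $2^\kappa=\kappa^+$, for a strong limit $\kappa$ of countable cofinality, with a non-reflecting stationary subset of $\kappa^+$.
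It follows that the conjecture requires large cardinals.
In the other direction, Nyikos \cite{Ny80} derived the conjecture from the product measure extension axiom, which Kunen had shown consistent relative to a strongly compact cardinal.
Dow, Tall and Weiss \cite{DTW90} obtained it by adding supercompactly many Cohen reals.
In all these models the continuum is weakly inaccessible. Many other reflection principles can be brought down to $\omega_2$, which led to the next question, see Tall \cite{Ta90}.

\begin{problem}\label{p2}
Is the normal Moore space conjecture consistent with $\con=\omega_2$?
\end{problem}

We show that the answer is negative: {\em if $\con\le\omega_2$ then there is a normal nonmetrizable Moore space} (Theorem \ref{main}).
Nothing is assumed about stationary reflection or about the powers of uncountable cardinals.
The space is also a strong counterexample to reflection: for any prescribed $\kappa$ below the first inaccessible cardinal, its subspaces of size $\le\kappa$ can be made metrizable.

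The positive results in \cite{Ny80,DTW90} choose, for every function $f:I\to\omega$, a number $m(f)$ so that any two of the sets $\{f\le m(f)\}$ have a large intersection.
Our combinatorial result, Theorem \ref{sun}, says that if $\con\le\omega_2$ then this is impossible: whatever the choice, there are arbitrarily many such sets that are pairwise disjoint outside a finite set of bounded size.
Section \ref{base} proves a version of this for $\omega_1$ and $\omega_2$ in ZFC.
Section \ref{up} passes to larger sets by an induction patterned on Ulam's theorem on measurable cardinals.
The space is built in section \ref{moore}. Its general shape, a product of discrete spaces with isolated points attached to entwined pairs of finite sequences, is due to Navy \cite{Na81} and Fleissner \cite{Fl82}.

The last two sections return to the setting of \cite{MP17}.
In section \ref{eb} the same combinatorics shows, in ZFC, that uniform Eberlein compactness does not reflect in continuous images of weight $\le\omega_1$.
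Section \ref{ft} is independent of the rest. It removes the additional axiom from the theorem of \cite{MP17} on countable functional tightness.

\section{Preliminaries}

A {\em Moore space} is a regular $T_1$ space with a {\em development}, that is, a sequence of open covers such that the stars of each point form a base at that point.
In a metrizable space every discrete family of closed sets can be separated by pairwise disjoint open sets.
Closed subsets of a Moore space are $G_\delta$, so every subspace of a normal Moore space is again a normal Moore space.
We shall use a consequence of Bing's theorem on screenable spaces \cite{Bi51}.

\begin{theorem}[Bing]\label{bing}
A normal Moore space with a $\sigma$-disjoint base is metrizable.
\end{theorem}

For $f:I\to\omega$ we write $\{f\le k\}$ for $\{x\in I: f(x)\le k\}$.
We call a cardinal $\kappa$ {\em accessible} if there is no strongly inaccessible cardinal $\le\kappa$.
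Every countably infinite set that we consider comes with a fixed enumeration in type $\omega$, so we may speak of its $n$-th element.

An {\em index space} is a nonempty set with a proper $\sigma$-ideal of {\em null} sets. The remaining sets are {\em positive}.
For an uncountable set $X$, let $\MM(X)$ be the family of countably infinite subsets of $X$ with the nonstationary ideal, see Jech \cite{Jech}.
Positive subsets of $\MM(X)$ are cofinal under inclusion. By the pressing-down lemma, each of them has a positive subset on which the first $k+1$ elements of $M$ do not depend on $M$.

Finite products of index spaces carry the Fubini ideal: $E\sub\Omega_1\times\dots\times\Omega_n$ is positive if the set of those $w\in\Omega_1$ whose section $E_w$ is positive in $\Omega_2\times\dots\times\Omega_n$ is positive.
Thus an element of a positive set can be selected one coordinate at a time, each time from a positive set of options.

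Now let $(\Omega_a)_{a\in A}$ be index spaces, where $A$ is well-ordered. Finite subproducts are always taken in increasing order.
Call $E\sub\prod_{a\in A}\Omega_a$ null if it is a countable union of sets each of which has a null projection onto some finite subproduct.

\begin{lemma}\label{prod}
This makes $\prod_{a\in A}\Omega_a$ an index space, and the projections of a positive set onto finite subproducts are positive.
\end{lemma}

\begin{proof}
We only need to check that the whole product is not null. For $n<\omega$ let $Z_n$ be a null subset of the subproduct over a finite set $F_n$.
Choose $w(a)\in\Omega_a$ by recursion on $a$ so that, for every $n$, the section of $Z_n$ determined by the coordinates chosen so far stays null; at $a=\max F_n$ this means that $w\uhr F_n\notin Z_n$.
At each step every $n$ excludes only a null set, so the choice is possible.
\end{proof}

We also need Todor\v{c}evi\'c's $\rho$-functions, see \cite{To07}, sections 3.1 and 9.1.

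\begin{theorem}[Todor\v{c}evi\'c]\label{rho}
For $\mu\in\{\omega,\omega_1\}$ there is $\rho:[\mu^+]^2\to\mu$ such that, whenever $\alpha<\beta<\gamma<\mu^+$ and $\xi<\mu$,
\begin{enumerate}[(a)]
\item $|\{\alpha'<\beta:\rho(\alpha',\beta)\le\xi\}|<\mu$;
\item $\rho(\alpha,\gamma)\le\max\{\rho(\alpha,\beta),\rho(\beta,\gamma)\}$;
\item $\rho(\alpha,\beta)\le\max\{\rho(\alpha,\gamma),\rho(\beta,\gamma)\}$.
\end{enumerate}
\end{theorem}

From now on $\rho:[\omega_2]^2\to\omega_1$ is such a function for $\mu=\omega_1$, and $d:[\omega_1]^2\to\omega$ is one for $\mu=\omega$.
We regard $d$ as symmetric and put $d(\alpha,\alpha)=0$. By (b) and (c),
\begin{equation}\label{const}
\alpha<\beta<\gamma\ \mbox{ and }\ \rho(\beta,\gamma)<\rho(\alpha,\beta)\quad\mbox{imply}\quad\rho(\alpha,\gamma)=\rho(\alpha,\beta).
\end{equation}

\begin{lemma}\label{d}
Let $k<\omega$.
\begin{enumerate}[(i)]
\item If $\eta<\eta'<\omega_1$ and $d(\eta,\eta')>k$ then there is no $\xi\ge\eta$ with $d(\xi,\eta)\le k$ and $d(\xi,\eta')\le k$.
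\item If $X_1,\dots,X_N\sub\omega_1$ are uncountable then there are $\eta_1<\dots<\eta_N$ with $\eta_i\in X_i$ and $d(\eta_i,\eta_j)>k$ for $i<j$.
\item For every uncountable $X\sub\omega_1$ there is $\zeta<\omega_1$ with the following property: for every finite $F\sub\omega_1\sm\zeta$ there is $\lambda\in X$ such that $d(\xi,\lambda)>k$ for all $\xi\in F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \ref{rho}(b) and (c).
For (ii), take countably infinite sets $B_i\sub X_i$, each lying below the next. Choose $\eta_i\in B_i$ for $i=N,N-1,\dots,1$, using \ref{rho}(a).
For (iii), take uncountably many $\lambda\in X$ for which the finite sets $\{\xi<\lambda:d(\xi,\lambda)\le k\}$ form a $\Delta$-system, and let $\zeta$ lie above its root.
All but countably many of these $\lambda$ are as required.
\end{proof}

\section{On functions defined on $\omega_1$ and $\omega_2$}\label{base}

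Let $D$ be the disjoint union of a copy of $\omega_1$ and a copy of $\omega_2$.
We say that $g_1,\dots,g_N\in\omega^D$ are {\em $k$-apart} if, for $i\neq j$, the set $\{g_i\le k\}\cap\{g_j\le k\}$ is bounded in each of the two copies.
The following is a theorem of ZFC.

\begin{theorem}\label{two}
For every $m:\omega^D\to\omega$ there is $k$ such that for every $N$ there are $k$-apart functions $g_1,\dots,g_N$ with $m(g_i)\le k$ for all $i$.
\end{theorem}

The functions will be of the following form.

\begin{construction}\label{g}
Given $w:\omega\to\omega_2$, $\eta<\omega_1$, $\delta<\omega_2$ and $\lambda<\omega_1$, we define $g=g[w,\eta,\delta,\lambda]\in\omega^D$.
On the copy of $\omega_1$ put $g(\xi)=d(\xi,\eta)$.

On the copy of $\omega_2$ put $g(\beta)=0$ for $\beta\le\max\{\delta,\sup_n w(n)\}$.
For larger $\beta$, call the least $n$ with $\rho(w(n),\beta)>\eta$ the {\em exit time} of $\beta$.
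If there is no such $n$, let $g(\beta)=d(\rho(\delta,\beta),\lambda)$.
If the exit time is $n$, let $g(\beta)$ be the largest of the numbers
\[ d(\rho(\delta,\beta),\lambda),\qquad n,\qquad d(\rho(w(l),\beta),\eta)\ \ (l\le n).\]
\end{construction}

The point of the definition is that a large $\beta$ with $g(\beta)\le k$ either exits by time $k$ or never exits.
We shall make the first $k+1$ terms of $w$ common to all our functions, and the next term will control those $\beta$ that never exit.

\begin{proof}[Proof of Theorem \ref{two}]
Call $(w,\eta,\delta)$ {\em $k$-good} if $m(g[w,\eta,\delta,\lambda])\le k$ for uncountably many $\lambda$.
Call $(w,\eta)$ $k$-good if $(w,\eta,\delta)$ is $k$-good for $\omega_2$ many $\delta$.
Call $w$ $k$-good if $(w,\eta)$ is $k$-good for uncountably many $\eta$.
Clearly every $w$ is $k$-good for some $k$.

\medskip
{\sc Claim.} There are $k$ and a sequence $\sigma$ of length $k+1$ such that, for unboundedly many $h<\omega_2$, the sequence $\sigma^\frown h$ extends to a $k$-good $w$.
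\medskip

Otherwise put $w(0)=0$ and recursively choose $w(k+1)$ so that $w\uhr(k+2)$ has no $k$-good extension. The resulting $w$ is not $k$-good for any $k$, which proves the Claim.

Fix such $k$ and $\sigma$, and let $N$ be given. We choose $k$-good sequences $w_1,\dots,w_N$ extending $\sigma$, one after another, and write $h_i=w_i(k+1)$.
Suppose $w_i$ has been chosen. Let $X_i$ be the uncountable set of $\eta$ for which $(w_i,\eta)$ is $k$-good.
For each $k$-good triple $(w_i,\eta,\delta)$, apply Lemma \ref{d}(iii) to the set $\{\lambda: m(g[w_i,\eta,\delta,\lambda])\le k\}$.
There are only $\omega_1$ possible values of $\zeta$. So for each $\eta\in X_i$ we find one ordinal $\zeta_{i,\eta}$ that serves for all $\delta$ in a set $A_{i,\eta}$ of size $\omega_1$.
By the Claim we can take the subsequent $w_j$ so that
\[ h_j>\sup A_{i,\eta}\qquad\mbox{for all } i<j \mbox{ and }\eta\in X_i.\]

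Next, take $\eta_1<\dots<\eta_N$, $\eta_i\in X_i$, as in Lemma \ref{d}(ii).
By \ref{rho}(a) there are $\delta_i\in A_{i,\eta_i}$ such that
\[ \xi_{ij}:=\rho(\delta_i,h_j)>\max\{\eta_N,\zeta_{i,\eta_i}\}\qquad\mbox{for all } j>i.\]
Finally, by the choice of $\zeta_{i,\eta_i}$ there is $\lambda_i$ such that $g_i=g[w_i,\eta_i,\delta_i,\lambda_i]$ satisfies $m(g_i)\le k$, and $d(\xi_{ij},\lambda_i)>k$ for all $j>i$.

Let $i<j$. By Lemma \ref{d}(i), the part of $\{g_i\le k\}\cap\{g_j\le k\}$ in the copy of $\omega_1$ is contained in $\eta_i$.
Suppose that $\beta<\omega_2$ lies above all the parameters and $g_i(\beta),g_j(\beta)\le k$.

If $\beta$ has no exit time for $g_j$ then $\rho(h_j,\beta)\le\eta_j<\xi_{ij}$.
By (\ref{const}) we get $\rho(\delta_i,\beta)=\xi_{ij}$, so $g_i(\beta)\ge d(\xi_{ij},\lambda_i)>k$, a contradiction.

Hence $\beta$ has an exit time $n_j\le k$ for $g_j$. Since $\eta_i<\eta_j$ and both sequences extend $\sigma$, it has an exit time $n_i\le n_j$ for $g_i$.
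Put $\xi=\rho(\sigma(n_i),\beta)$. Then $\xi>\eta_i$, while $d(\xi,\eta_i)\le g_i(\beta)\le k$ and $d(\xi,\eta_j)\le g_j(\beta)\le k$.
This contradicts Lemma \ref{d}(i).
\end{proof}

\section{On sunflowers}\label{up}

We now transfer Theorem \ref{two} to larger sets. The functions on $D$ are carried through the induction as parameters.

\begin{definition}\label{scheme}
A {\em scheme} on a set $I$ consists of an index space $\Omega$ and functions $f_{g,w}:I\to\omega$, where $g\in\omega^D$ and $w\in\Omega$.
\begin{enumerate}[(a)]
\item A scheme on a regular uncountable cardinal $\nu$ is a {\em tail scheme} if, whenever $g_1,\dots,g_N$ are $k$-apart and $E_1,\dots,E_N\sub\Omega$ are positive, there are $w_i\in E_i$ such that the sets $\{f_{g_i,w_i}\le k\}$ have pairwise bounded intersections.
\item A scheme on $I$ is a {\em finite scheme} if there are sets $L_k(w)\sub I$ of size at most $(k+1)^2$ such that, whenever $g_1,\dots,g_N$ are $k$-apart and $E_1,\dots,E_N\sub\Omega$ are positive, there are $w_i\in E_i$ with
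\[ \{f_{g_i,w_i}\le k\}\cap\{f_{g_j,w_j}\le k\}\sub L_k(w_i)\cap L_k(w_j)\qquad (i\neq j).\]
\end{enumerate}
\end{definition}

Both $\omega_1$ and $\omega_2$ carry a tail scheme: let $\Omega$ be a single point, and let $f_{g,w}$ be the restriction of $g$ to the appropriate copy.

\begin{lemma}\label{ord}
Let $\theta$ be an uncountable cardinal. If every regular uncountable $\nu\le\theta$ carries a tail scheme then $\theta$ carries a finite scheme.
\end{lemma}

\begin{proof}
Fix tail schemes $(\Omega_\nu,f^\nu)$ and let $\Omega^*=\prod_\nu\Omega_\nu$, where $\nu\le\theta$ is regular and uncountable.
Projecting onto a finite subproduct and treating one coordinate at a time, we get the following.

\medskip
\noindent $(*)$ If $g_1,\dots,g_N$ are $k$-apart, $V$ is a finite set of such cardinals and $E_1,\dots,E_N\sub\Omega^*$ are positive, then there are $u^i\in E_i$ such that, for each $\nu\in V$, the sets $\{f^\nu_{g_i,u^i(\nu)}\le k\}$ have pairwise bounded intersections.
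\medskip

For each limit $\gamma\le\theta$ fix an increasing cofinal map $c_\gamma:\cf\gamma\to\gamma$.
For $\beta<\gamma$ let $p(\beta,\gamma)$ be the least $\xi$ with $c_\gamma(\xi)\ge\beta$.
Call $M\sub\theta+1$ {\em closed} if
\begin{itemize}
\item $\omega\cup\{\theta\}\sub M$, and $M$ contains the predecessor of each of its successor ordinals;
\item for each limit $\gamma\in M$, the set $M$ contains $\cf\gamma$ and all $c_\gamma(\xi)$ with $\xi\in M\cap\cf\gamma$.
\end{itemize}
Let $M$ be closed, $\beta\in\theta\sm M$ and $\gamma=\min(M\sm\beta)$. Then $M\cap\gamma\sub\beta$, so $\gamma$ is a limit ordinal of uncountable cofinality and
\begin{equation}\label{pos}
p(\beta,\gamma)>\xi\qquad\mbox{for every }\xi\in M\cap\cf\gamma.
\end{equation}

{\em The scheme.} Let $\Omega$ be the product of the infinite sequence
\[\MM(\theta+1),\ \Omega^*,\ \MM(\theta+1),\ \Omega^*,\ \dots\]
Given $w=(A_0,u_0,A_1,u_1,\dots)\in\Omega$, let $M_n$ be the least closed set containing $A_0\cup\dots\cup A_n$. It is countable.
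For $\beta<\theta$ the ordinals $\gamma_n(\beta)=\min(M_n\sm\beta)$ do not increase with $n$. Let $s(\beta)$ be the least index from which they are constant.
Define $f_{g,w}(\beta)$ as the maximum of $s(\beta)$ and the following numbers, taken for all $n\le s(\beta)+1$:
\begin{itemize}
\item the position of $\gamma_n(\beta)$ in the enumeration of $M_n$;
\item if $\gamma=\gamma_n(\beta)>\beta$, the number $f^\nu_{g,u_n(\nu)}(p(\beta,\gamma))$, where $\nu=\cf\gamma$.
\end{itemize}
Let $L_k(w)$ consist of those ordinals below $\theta$ that are among the first $k+1$ elements of one of $M_0,\dots,M_k$.

{\em The selection.} Let $g_1,\dots,g_N$ be $k$-apart and let $E_1,\dots,E_N\sub\Omega$ be positive.
Their projections onto the first $2(k+2)$ coordinates are positive. We select these coordinates of $w_i\in E_i$ in stages $n=0,\dots,k+1$, for all $i$ together, keeping the sections positive.

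At stage $n$ we first choose the sets $A^i_n$. For $n>0$ we let each of them contain all the sets $M^j_{n-1}$ and all the bounds recorded at stage $n-1$.
Let $V_n$ be the finite set of uncountable cofinalities of the first $k+1$ elements of $M^1_n,\dots,M^N_n$.
Now choose the $u^i_n$ by applying $(*)$ to $V_n$. For each $\nu\in V_n$, record a bound $b_{n,\nu}<\nu$ above all the pairwise intersections in $(*)$.
After the last stage, extend the chosen coordinates to $w_i\in E_i$.

{\em The verification.} Let $i\neq j$ and suppose that $f_{g_i,w_i}(\beta)\le k$ and $f_{g_j,w_j}(\beta)\le k$.
Write $s_i,s_j\le k$ for the two values of $s(\beta)$, and $\gamma^i_n,\gamma^j_n$ for the two sequences.
For $n\le k$ we have $M^i_n\sub M^j_{n+1}$ and $M^j_n\sub M^i_{n+1}$, so
\[\gamma^j_{n+1}\le\gamma^i_n,\qquad \gamma^i_{n+1}\le\gamma^j_n.\]
Taking $n=k$ shows that the two sequences have the same final value $\gamma$. Taking $n=s_i$ and $n=s_j$ shows that $|s_i-s_j|\le1$.

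Put $n=\max\{s_i,s_j\}\le k$. Then $\gamma=\gamma^i_n=\gamma^j_n$, and the index $n$ is used in the definition of both functions at $\beta$.
So $\gamma$ is among the first $k+1$ elements of $M^i_n$ and of $M^j_n$.

If $\gamma>\beta$ then $\nu=\cf\gamma\in V_n$, and $p(\beta,\gamma)$ belongs to one of the intersections bounded by $b_{n,\nu}$.
But $b_{n,\nu}\in M^i_{n+1}$ and $\gamma=\min(M^i_{n+1}\sm\beta)$, which contradicts (\ref{pos}).
Hence $\beta=\gamma\in L_k(w_i)\cap L_k(w_j)$.
\end{proof}

The interlacing in the next proof is modelled on Fleissner's proof of normality in \cite{Fl82}.
The use of ultrafilters follows Baumgartner, Malitz and Reinhardt \cite{BMR70}.

\begin{lemma}\label{tree}
Let $\nu>\con$ be regular and let $\kappa$ be a cardinal with $2^\kappa\ge\nu$.
If the tree $T=2^{<\kappa}$ carries a finite scheme then $\nu$ carries a tail scheme.
\end{lemma}

\begin{proof}
Write $B$ for the set of all functions $\kappa\to2$ and fix distinct $x_\beta\in B$, $\beta<\nu$. Let $(\Omega_T,f^T)$ be a finite scheme on $T$.

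Let $M\in\MM(B)$. A node $t\in T$ {\em lies on $M$} if $t\sub y$ for some $y\in M$.
For $x\in B$ let $e_M(x)\in T$ be the shortest initial segment of $x$ that does not lie on $M$, if there is one.
If there is none, then either $x\in M$, or $\cf\kappa=\omega$ and $x$ is determined by a sequence of elements of $M$.
So $e_M(x_\beta)$ is defined for all but at most $\con$ many $\beta$, and the exceptions are bounded in $\nu$.

{\em The scheme.} Let $\Omega=\Omega_T\times\MM(B)\times\MM(B)$. For $w=(u,M,M')$ and $x=x_\beta$, put $f_{g,w}(\beta)=0$ if $e_M(x)$ or $e_{M'}(x)$ is undefined.
Otherwise let $f_{g,w}(\beta)$ be the maximum of
\[ f^T_{g,u}(e_M(x)),\qquad f^T_{g,u}(e_{M'}(x))\]
and, in case $e_M(x)$ lies on $M'$, the least $n$ such that the $n$-th element of $M'$ extends $e_M(x)$.

{\em The selection.} Let $g_1,\dots,g_N$ be $k$-apart and let $E_1,\dots,E_N\sub\Omega$ be positive.
Choose $u_i\in\Omega_T$, with positive sections of $E_i$, so that the sets $C_i=\{f^T_{g_i,u_i}\le k\}$ have pairwise finite intersections.
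Let $F\sub T$ be the union of these intersections.

There is a positive set $S_i$ of those $M$ for which $\{M':(u_i,M,M')\in E_i\}$ is positive.
For $M\in S_i$, press down to a positive set $S_i(M)$ of such $M'$ that all have the same first $k+1$ elements $y^i_0(M),\dots,y^i_k(M)$.
Let $H_i(M)$ be the finite set of those nodes $e_M(y^i_n(M))$, $n\le k$, that are defined.

Let $\UU_i$ be an ultrafilter on $S_i$ containing $\{M\in S_i:A\sub M\}$ for every countable $A\sub B$.
Let $z^i_n\in B$ be the pointwise limit of $y^i_n(M)$ along $\UU_i$.
If a node $t$ is not an initial segment of $z^i_n$, then $t\not\sub y^i_n(M)$ for $\UU_i$-almost all $M$.

We choose $M_1\sub\dots\sub M_N$ with $M_i\in S_i$. Let $M_1$ contain all the $z^j_n$ and be so large that every node of $F$ lies on it.
No node of $H_i(M_i)$ lies on $M_i$, so none is an initial segment of any $z^j_n$. Hence we can take each subsequent $M_j$ so that
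\begin{equation}\label{off}
t\not\sub y^j_n(M_j)\qquad\mbox{for all } i<j,\ t\in H_i(M_i),\ n\le k.
\end{equation}
Then choose $M'_i\in S_i(M_i)$ with $M_N\sub M'_1\sub\dots\sub M'_N$, and put $w_i=(u_i,M_i,M'_i)$.

{\em The verification.} Let $i<j$. Take $\beta$ such that for $x=x_\beta$ all the nodes
\[ t_1=e_{M_i}(x)\ \sub\ t_2=e_{M_j}(x)\ \sub\ t_3=e_{M'_i}(x)\ \sub\ e_{M'_j}(x)\]
are defined. It is enough to show that $f_{g_i,w_i}(\beta)$ and $f_{g_j,w_j}(\beta)$ are not both $\le k$.

Suppose they are. Then $t_1,t_3\in C_i$ and $t_2\in C_j$. These nodes do not lie on $M_1$, so they are not in $F$. Therefore $t_1\neq t_2$ and $t_2\neq t_3$.
Since $t_1$ is a proper initial segment of $t_2$, it lies on $M_j\sub M'_i$. Hence $t_1\sub y^i_n(M_i)$ for some $n\le k$.
All proper initial segments of $t_1$ lie on $M_i$ and $t_1$ does not, so $t_1=e_{M_i}(y^i_n(M_i))\in H_i(M_i)$.
In the same way $t_2$ lies on $M'_i\sub M'_j$, so $t_2\sub y^j_l(M_j)$ for some $l\le k$.
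Thus $t_1\sub y^j_l(M_j)$, contrary to (\ref{off}).
\end{proof}

\begin{theorem}\label{sun}
Assume $\con\le\omega_2$ and let $I$ be an uncountable set of accessible cardinality.
For every $m:\omega^I\to\omega$ there are $k,r<\omega$ with the following property.
For every $N$ there are $f_1,\dots,f_N\in\omega^I$ and $R\sub I$, $|R|\le r$, such that $m(f_i)\le k$ for all $i$ and
\[\{f_i\le k\}\cap\{f_j\le k\}\sub R\qquad (i\neq j).\]
\end{theorem}

\begin{proof}
We first check by induction that every accessible regular uncountable $\nu$ carries a tail scheme.
This is known for $\omega_1$ and $\omega_2$, so let $\nu>\omega_2$. Then $\nu>\con$.
Let $\kappa$ be least with $2^\kappa\ge\nu$. It is uncountable, and $\kappa<\nu$ since $\nu$ is not inaccessible.
By regularity of $\nu$, the tree $2^{<\kappa}$ has size less than $\nu$.
It carries a finite scheme by the inductive hypothesis and Lemma \ref{ord}, so Lemma \ref{tree} applies.

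By Lemma \ref{ord} again, $I$ carries a finite scheme $(\Omega,f)$.
For $g\in\omega^D$ choose $m'(g)$ so that $E_g=\{w\in\Omega:m(f_{g,w})\le m'(g)\}$ is positive.
Let $k$ be given by Theorem \ref{two} for $m'$, and put $r=(k+1)^2$.

Given $N$, the Erd\H{o}s--Rado sunflower lemma \cite{ER60} provides $N'$ such that every sequence of $N'$ sets of size $\le r$ has $N$ terms whose pairwise intersections are all the same set.
Take $k$-apart $g_1,\dots,g_{N'}$ with $m'(g_i)\le k$, and take $w_i\in E_{g_i}$ as in Definition \ref{scheme}(b).
For $N$ of the indices the sets $L_k(w_i)$ have a common pairwise intersection $R$. The corresponding functions $f_{g_i,w_i}$ are as required.
\end{proof}

\section{On normal Moore spaces}\label{moore}

\begin{construction}\label{space}
Fix an infinite cardinal $\kappa$. Put $T_0=\kappa^+$ and, for $n\ge1$,
\[ \Sigma_n=T_0\times\dots\times T_{n-1},\qquad I_n=\PP(\Sigma_n),\qquad T_n=\omega^{I_n}.\]
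We treat the sets $I_n$ as pairwise disjoint and write $I=\bigcup_{n\ge1}I_n$.
Let $Y=\prod_{n<\omega}T_n$. A point $y\in Y$ can be identified with a pair $(y_0,f)$, where $y_0<\kappa^+$ and $f=\bigcup_{n\ge1}y_n\in\omega^I$.

For $k\ge2$ and $s,t\in\Sigma_k$ put
\[ J(s,t)=\bigcup_{1\le n<k}\{Z\in I_n: s_n(Z)\le k\mbox{ and }t_n(Z)\le k\}.\]
Say that $s$ and $t$ are {\em entwined} if $s_0\neq t_0$, the set $J(s,t)$ is finite, and
\[ s\uhr n\in Z\iff t\uhr n\in Z\qquad\mbox{whenever } Z\in J(s,t)\cap I_n.\]
Let $Q_k$ be the set of entwined pairs $\{s,t\}\sub\Sigma_k$. Put $Q=\bigcup_{k\ge2}Q_k$ and $X=Y\cup Q$.
The points of $Q$ are isolated. The basic neighbourhoods of $y\in Y$ are the sets $U(y\uhr l)$, $l\ge1$, where for $\sigma\in\Sigma_l$
\[ U(\sigma)=\{y'\in Y:\sigma\sub y'\}\cup\big\{\{s,t\}\in Q:\sigma\sub s\mbox{ or }\sigma\sub t\big\}.\]
\end{construction}

We shall see that $X$ is always a normal Moore space whose small subspaces are metrizable. Theorem \ref{sun} is needed only to show that $X$ itself is not metrizable.

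\begin{lemma}\label{normal}
The space $X$ is a normal Moore space.
\end{lemma}

\begin{proof}
A point $q\in Q_k$ belongs to no $U(\sigma)$ with $\sigma$ longer than $k$. It follows that $X$ is $T_1$.
Consider the open cover consisting of the sets $U(\sigma)$, $\sigma\in\Sigma_l$, and the singletons of $Q$.
In this cover the star of $y\in Y$ is $U(y\uhr l)$, and the star of $q\in Q_k$ is $\{q\}$ if $l>k$.
So these covers form a development. It remains to prove normality, which also gives regularity.

Let $n\ge1$ and $Z\sub\Sigma_n$. For $y\in Y$ put $l(y)=\max\{n+1,y_n(Z)\}$, and let
\[ W_Z=\bigcup\{U(y\uhr l(y)):y\uhr n\in Z\},\qquad W'_Z=\bigcup\{U(y\uhr l(y)):y\uhr n\notin Z\}.\]
These open sets are disjoint. Indeed, a common point would be a pair $\{s,t\}\in Q_k$ with $y\uhr l(y)\sub s$ and $y'\uhr l(y')\sub t$, where $y\uhr n\in Z$ and $y'\uhr n\notin Z$.
Then $n<k$, $s_n(Z)\le l(y)\le k$ and $t_n(Z)\le l(y')\le k$.
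So $Z\in J(s,t)$, although $s\uhr n\in Z$ and $t\uhr n\notin Z$. This is impossible for an entwined pair.

Now let $H,K$ be disjoint closed subsets of $Y$. Let $Z_n$ be the set of those $\sigma\in\Sigma_n$ that have no extension in $K$.
The open sets $W_{Z_n}$ cover $H$, and their closures miss $K$ because $K\sub W'_{Z_n}$.
Symmetrically, $K$ is covered by countably many open sets whose closures miss $H$.
By the standard argument, $H$ and $K$ have disjoint neighbourhoods in $X$.

Finally, let $H,K$ be disjoint closed subsets of $X$, and let $W\supseteq H\cap Y$ and $W'\supseteq K\cap Y$ be open and disjoint.
Then the open sets $(W\sm K)\cup(H\cap Q)$ and $(W'\sm H)\cup(K\cap Q)$ separate $H$ and $K$.
\end{proof}

\begin{lemma}\label{small}
Every subspace $X_0\sub X$ of size $\le\kappa$ is metrizable.
\end{lemma}

\begin{proof}
Since $|I_1|>\kappa$, there is $Z\in I_1$ that belongs to none of the finite sets $J(s,t)$ with $\{s,t\}\in X_0\cap Q$.
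For $l\ge2$ consider the family
\[\{U(\sigma)\cap X_0:\sigma\in\Sigma_l,\ \sigma_1(Z)\le l\}.\]
If two distinct such $\sigma$ gave sets with a common point, this point would be a pair $\{s,t\}\in X_0\cap Q$ with $Z\in J(s,t)$.
So each of these families is disjoint. Together with the singletons of $X_0\cap Q$ they form a $\sigma$-disjoint base of $X_0$.
Now apply Lemma \ref{normal} and Theorem \ref{bing}.
\end{proof}

\begin{lemma}\label{nonmet}
If $\con\le\omega_2$ and $\kappa$ is accessible then $X$ is not metrizable.
\end{lemma}

\begin{proof}
The sets $Y_\alpha=\{y\in Y:y_0=\alpha\}$, $\alpha<\kappa^+$, form a discrete family of closed subsets of $X$.
Suppose that they have pairwise disjoint open neighbourhoods $O_\alpha$.
For $y=(\alpha,f)$ choose $l(\alpha,f)\ge2$ with $U(y\uhr l(\alpha,f))\sub O_\alpha$.
For $f\in\omega^I$ choose $m(f)$ so that $l(\alpha,f)\le m(f)$ for infinitely many $\alpha$.

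The set $I$ has accessible cardinality. Take $k$ and $r$ from Theorem \ref{sun}, and then $f_1,\dots,f_N$ and $R$ for some $N>2^r$.
Choose distinct $\alpha_i$ with $l(\alpha_i,f_i)\le k$, and put $y^i=(\alpha_i,f_i)$.
Since $N>2^{|R|}$, there are $i\neq j$ such that
\[ y^i\uhr n\in Z\iff y^j\uhr n\in Z\qquad\mbox{for all } n\ge 1\mbox{ and } Z\in R\cap I_n.\]
Let $s=y^i\uhr k$ and $t=y^j\uhr k$. Then $J(s,t)\sub\{f_i\le k\}\cap\{f_j\le k\}\sub R$, so $s$ and $t$ are entwined.
The point $\{s,t\}$ belongs to $U(s)\cap U(t)\sub O_{\alpha_i}\cap O_{\alpha_j}$, a contradiction.
\end{proof}

The three lemmas give our main result, and with it the answer to Problem \ref{p2}.

\begin{theorem}\label{main}
Assume $\con\le\omega_2$. For every infinite accessible cardinal $\kappa$ there is a normal Moore space $X$ such that
\begin{enumerate}[(i)]
\item $X$ is not metrizable (in fact, it is not collectionwise normal);
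\item every subspace of $X$ of size $\le\kappa$ is metrizable.
\end{enumerate}
\end{theorem}

\begin{corollary}
The normal Moore space conjecture implies $\con\ge\omega_3$.
\end{corollary}

The assumption on $\con$ was used only to ensure that Theorem \ref{two} covers all regular uncountable cardinals $\le\con$.
Some assumption is necessary by \cite{Ny80}, but we have not determined the optimal one.

\begin{problem}
Does the normal Moore space conjecture imply that there is a weakly inaccessible cardinal $\le\con$?
\end{problem}

\section{On uniform Eberlein compacta}\label{eb}

A compact space is {\em uniform Eberlein} if it embeds into a Hilbert space with its weak topology. This class is stable under continuous images \cite{BRW77}.
We use the following case of a theorem of Farmaki \cite{Fa87}: if a compact family $K\sub2^\Gamma$ of countable subsets of $\Gamma$ is uniform Eberlein, then $\Gamma=\bigcup_{m<\omega}\Gamma_m$, where $\sup_{A\in K}|A\cap\Gamma_m|<\infty$ for every $m$.

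\begin{theorem}\label{ue}
There is a Corson compact space which is not uniform Eberlein, while all its continuous images of weight $\le\omega_1$ are uniform Eberlein.
If $\con\le\omega_2$ then $\omega_1$ can be replaced by any uncountable accessible cardinal.
\end{theorem}

\begin{proof}
Let $\kappa$ be the cardinal in question, $I=\kappa^+$ and $\Gamma=\omega^I$.
Let $K\sub2^\Gamma$ consist of those $A\sub\Gamma$ in which any two distinct functions agree only on a bounded subset of $I$. Clearly $K$ is compact.

If $\Gamma'\sub\Gamma$ has size $\le\kappa$, then for large enough $\beta\in I$ the map $f\mapsto f(\beta)$ is injective on $A\cap\Gamma'$ for every $A\in K$.
Hence all members of $K$ are countable, so $K$ is Corson compact.
Moreover, the map $A\cap\Gamma'\mapsto\sum_{f\in A\cap\Gamma'}2^{-f(\beta)}e_f$ embeds the projection of $K$ to $2^{\Gamma'}$ into $\ell_2(\Gamma')$ with the weak topology.
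Every continuous image of $K$ of weight $\le\kappa$ factors through such a projection, so it is uniform Eberlein.

Suppose that $K$ is uniform Eberlein and take the sets $\Gamma_m$ as above.
Let $\PP_m$ be the family of those $b\sub I$ for which there is $h\in\Gamma$ with the following property: for every $h'\in\Gamma$, some $f\in\Gamma_m$ satisfies $f\le h$ on $b$ and $f>h'$ off $b$.

For every $p\in\omega^I$ there is $m$ with $\{p\le m\}\in\PP_m$.
Otherwise we define $f$ on the sets $\{p=m\}$, together with $h_m\in\Gamma$, by recursion on $m$.
On $\{p=m\}$ let $f$ exceed $h_0,\dots,h_{m-1}$. Then take $h_m$ so that no member of $\Gamma_m$ is $\le f$ on $\{p\le m\}$ and $>h_m$ elsewhere.
The resulting $f$ belongs to no $\Gamma_m$, which is absurd.

Now apply Theorem \ref{two} if $\kappa=\omega_1$, and Theorem \ref{sun} otherwise.
By the pigeonhole principle we get one $m$ such that, for every $N$, there are $b_1,\dots,b_N\in\PP_m$ with pairwise bounded intersections.
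Let $h$ be the maximum of their witnesses. Successively choose $f_j\in\Gamma_m$ with $f_j\le h$ on $b_j$ and $f_j>h+f_1+\dots+f_{j-1}$ off $b_j$.
For $i<j$ we have $f_j>f_i$ off $b_j$, and $f_i>f_j$ on $b_j\sm b_i$.
So $\{f_1,\dots,f_N\}$ is an $N$-element subset of $\Gamma_m$ that belongs to $K$. This is impossible for large $N$.
\end{proof}

In particular, the reflection theorem of Farah and Magidor \cite{FM21} has no counterpart for uniform Eberlein compacta.

\section{On countable functional tightness}\label{ft}

A space has {\em countable functional tightness} if every real-valued function on it that is continuous on all countable subspaces is continuous.
Separable spaces have this property \cite{Ar83}.
Tkachenko and Tkachuk asked whether it reflects in continuous images of compacta of weight $\le\omega_1$.
A negative answer is given in \cite{MP17} under the assumption that $[0,1]$ is not a union of $\omega_1$ null sets.
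We apply the diagonalization used there, which goes back to Kunen, to a different algebra.

\begin{theorem}
There is a compact space $S$ of uncountable functional tightness all of whose continuous images of weight $\le\con$ are separable.
\end{theorem}

\begin{proof}
Let $\kappa=\con^+$, and let $\alg$ be the algebra of all sequences $a=(a_n)_n$ of clopen subsets of $2^\kappa$.
Its Stone space is $S=\beta(\omega\times2^\kappa)$.
A continuous image of $S$ of weight $\le\con$ factors through the Stone space of a subalgebra of size $\le\con$.
Hence it is an image of $\beta(\omega\times2^J)$ for some $J\sub\kappa$ of size $\con$, and this space is separable.

Let $\lambda$ be the product measure on $2^\kappa$. Consider the filter $\FF=\{a\in\alg:\lambda(a_n)\to1\}$, and let $F\sub S$ be the set of ultrafilters extending it.
The set $F$ is closed and nonempty. It misses the dense set $\omega\times2^\kappa$, so $\chi_F$ is not continuous.
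It remains to show that $\overline{C}\cap F=\emptyset$ for every countable $C\sub S\sm F$, for then $\chi_F$ is continuous on every countable subspace.

Let $C_n=\{x\in2^\kappa:(n,x)\in C\}$. Since $\kappa>\con$, there are $n+1$ coordinate functions that coincide on $C_n$.
So $C_n$ is contained in a clopen set $b_n$ of measure $2^{-n}$.
Each of the remaining points $y_0,y_1,\dots$ of $C$ lies outside $F$, so there is $a^j\in y_j$ with $\lim_n\lambda(a^j_n)=0$.
If $j(n)\to\infty$ slowly enough, then the sets $a_n=b_n\cup\bigcup_{j\le j(n)}a^j_n$ satisfy $\lambda(a_n)\to0$.
Each $y_j$ lies outside $\omega\times2^\kappa$ and $a^j_n\sub a_n$ for all but finitely many $n$, so $a\in y_j$.
Thus $a$ defines a clopen subset of $S$ that contains $C$ and misses $F$.
\end{proof}

\end{document}
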